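\documentclass[reqno,12pt]{article}

\usepackage{enumitem,mathrsfs}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\SS}{\mathscr{S}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\sfz}{\mathsf z}
\newcommand{\arc}[2]{[\![#1,#2]\!]}

\title{Minimal solutions to generalized $\Lambda$-semiflows\\
via the minimum time function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Flei{\ss}ner states that each range of a generalized
$\Lambda$-semiflow carries exactly one minimal solution, of which all other
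solutions with that range are time reparametrizations. A short proof of the
full theorem is given. The minimal solution is obtained as the inverse of the
minimum time function of the range, and its properties are read off from one
inequality.

The proof also shows that the compactness hypothesis of the theorem can be
replaced by a weaker condition, which is necessary and sufficient.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

When an evolution problem lacks uniqueness, several solutions may trace the
same curve at different speeds. The theory of minimal solutions singles out
the fastest of them.

Flei{\ss}ner and Savar\'e [\cite{FS}, Section 3] developed this theory for
gradient flows of $\mathrm C^1$ functions on Hilbert spaces. Flei{\ss}ner
\cite{F} extended it to an axiomatic setting, that of generalized
$\Lambda$-semiflows on a Hausdorff space, which under suitable assumptions
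covers Ball's generalized semiflows \cite{Ball} and gradient flows in metric
spaces. The purpose of this note is to simplify the proof of her main result
[\cite{F}, Thm.~3.9].\footnote{Numbered statements of \cite{F}, and the
comparison of proofs, refer to the arXiv version of November 2017.}

\paragraph{Minimal solutions}
Roughly speaking, $v\succ u$ means that $v=u\circ\sfz$ for an increasing
$1$-Lipschitz time change $\sfz$, and a solution is minimal if no other
solution lies below it (see Definition \ref{def: minimal}). For continuous
solutions and under a compactness hypothesis, the theorem asserts that
\begin{enumerate}
\item every range $\RR$ determines exactly one minimal solution $u$,
\item $v\succ u$ for all solutions $v$ running through $\RR$, and
\item no solution traverses an arc of $\RR$ faster than $u$
\end{enumerate}
(see Theorem \ref{thm: main} for the five precise statements).

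\paragraph{The minimum time function}
The range $\RR$ is totally ordered by the direction of motion. Let $\tau(x)$ be
the least time in which a solution can traverse $\RR$ from its first point to
$x$. Concatenation gives
\begin{equation}\label{eq: intro}
\tau(v(t))-\tau(v(s))\ \le\ t-s
\end{equation}
whenever $v$ moves along $\RR$ during $[s,t]$. This forces $\tau(w(t))=t$ along
every time-optimal solution $w$. So $\tau$ is invertible, and we obtain
formulas for the minimal solution and for the time change:
\begin{displaymath}
u=\tau^{-1},\qquad \sfz=\tau\circ v .
\end{displaymath}
The Lipschitz bound for $\sfz$ and the optimality of $u$ on every arc are both
restatements of (\ref{eq: intro}).

\paragraph{Relation to earlier work}
The proof in \cite{F} exhausts $\RR$ by a sequence of arcs and minimizes the
travel time on each of them. A series of cut-and-paste arguments by
contradiction shows that the minimizers are unique and injective, that the time
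changes are $1$-Lipschitz, and that successive minimizers are compatible. The
construction of the time change is then repeated for a general solution.
Minimality is deduced from a lemma on ranges and from the antisymmetry of
$\succ$, and two more cut-and-paste constructions give statements (2) and (4)
of the theorem. Here all these steps are either unnecessary or follow from
(\ref{eq: intro}).

We retain two ideas from \cite{F}: minimizing the travel time on an arc by
compactness, and using the axioms \ref{H4}, \ref{H5} to obtain a solution
defined for all times. Inequality (\ref{eq: intro}) and its equality case are
Bellman's principle of optimality \cite{Bellman} for a minimum time problem
(cf.\ [\cite{BCD}, Chapter IV]). Recovering a trajectory by inverting its
travel time is classical for scalar differential equations, also without
uniqueness \cite{Binding, BMN}. No result from these works is used in the
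proofs.

\paragraph{Further results}
Compactness serves only to ensure that the least time is attained. This
attainment property is in fact equivalent to the conclusion of the theorem (see
Proposition \ref{prop: necessary}), and it is strictly weaker than the
compactness hypothesis (see Example \ref{ex: weaker}).

\paragraph{Plan of the paper}
Section \ref{sec: notation} fixes the notation. Section \ref{sec: main} recalls
the definitions and contains the whole proof of the theorem. Section
\ref{sec: attainment}, which is not needed for that proof, discusses the
attainment property.

\section{Notation}\label{sec: notation}

Throughout, $\SS$ is a Hausdorff space. Continuity and limits are understood in
the sequential sense, `increasing' means nondecreasing, and
$s\wedge t:=\min\{s,t\}$. For $u:[0,+\infty)\to\SS$ we write
\begin{align*}
\RR[u]&:=u([0,+\infty)),\\
\overline{\RR[u]}&:=\RR[u]\cup\{x\in\SS \ | \ u(t_n)\to x
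  \text{ for some sequence } t_n\to+\infty\},\\
T_\star(u)&:=\inf\{s\ge0 \ | \ u \text{ is constant on } [s,+\infty)\}
  \in[0,+\infty].
\end{align*}
Since limits in $\SS$ are unique,
\begin{equation}\label{eq: closure}
\overline{\RR[u]}=\RR[u]\cup\{x\}\qquad\text{if }\lim_{t\uparrow+\infty}u(t)=x .
\end{equation}

\section{Generalized $\Lambda$-semiflow, minimal solutions}\label{sec: main}

\subsection{Definitions}

The definitions in this subsection are those of \cite{F}. Given a family $\UU$
of maps $[0,+\infty)\to\SS$, we call $w:[0,\theta)\to\SS$ a \emph{local
solution} if for every $T<\theta$ it agrees on $[0,T]$ with some member of
$\UU$.

\begin{definition}\label{def: semiflow}
A nonempty family $\UU$ of maps $[0,+\infty)\to\SS$, called \textbf{solutions},
is a \textbf{generalized $\Lambda$-semiflow} if the following holds.
\begin{enumerate}[label={(H\arabic*)}]
\item\label{H1} If $u\in\UU$ and $s\ge0$, then $u(\cdot+s)\in\UU$.
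\item\label{H2} If $u,v\in\UU$ and $v(0)=u(s)$, then the map equal to $u$ on
$[0,s]$ and to $v(\cdot-s)$ on $(s,+\infty)$ is a solution.
\item\label{H3} Let $u,v\in\UU$ and $0\le s<t$ with $v([s,t])\subset\RR[u]$. If
$l_1,l_2\in[s,t]$ and $r_1<r_2$ satisfy $v(l_1)=u(r_1)\neq u(r_2)=v(l_2)$, then
$l_1<l_2$.
\item\label{H4} Let $u\in\UU$, $\theta<+\infty$, and let $w:[0,\theta)\to\SS$
be a local solution with image $\RR[u]$. Then $\lim_{t\uparrow+\infty}u(t)$
exists, and continuing $w$ by this value on $[\theta,+\infty)$ gives a
solution.
\item\label{H5} Every local solution defined on $[0,+\infty)$ is a solution.
\end{enumerate}
\end{definition}

By \ref{H1} and \ref{H2}, we may \emph{switch} from one solution to another at
any common point. Moreover, a solution $u$ never returns to a point it has
left:
\begin{equation}\label{eq: no return}
u(s)=u(t),\ s<t\quad\Rightarrow\quad u\text{ is constant on }[s,t].
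\end{equation}
Indeed, if $u(r)\neq u(s)$ with $s<r<t$, then \ref{H3} with $v=u$,
$(r_1,r_2)=(s,r)$ and $(l_1,l_2)=(t,r)$ would give $t<r$.

\begin{definition}\label{def: minimal}
For $u,v\in\UU$, write $u\succ v$ if $\RR[v]\subset\overline{\RR[u]}$ and
$u=v\circ\sfz$ for some increasing $1$-Lipschitz map
$\sfz:[0,+\infty)\to[0,+\infty)$ with $\sfz(0)=0$. A solution $u$ is
\textbf{minimal} if $u\succ v$ holds only for $v=u$.
\end{definition}

For $y\in\UU$ and $\RR=\RR[y]$, put $\overline\RR:=\overline{\RR[y]}$ and let
$\UU[\RR]$ be the set of all $v\in\UU$ such that
\begin{equation}\label{eq: U[R]}
v([0,\sigma))=\RR,\qquad v([\sigma,+\infty))\subset\overline\RR\setminus\RR
\qquad\text{for some }\sigma\in(0,+\infty].
\end{equation}
Every solution with range $\RR$ belongs to $\UU[\RR]$, with $\sigma=+\infty$.
That $\overline\RR$ depends only on $\RR$ will come out as a by-product (Remark
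\ref{rem: independent}).

A \emph{truncated solution} is a map $v(\cdot\wedge S)$ with $v\in\UU$ and
$S\in[0,+\infty]$. The \textbf{compactness hypothesis} of \cite{F} is:
\begin{enumerate}[label={(C)}]
\item\label{C} Every sequence of truncated solutions $w_n$ with a common range
$K$ and $\sup_nT_\star(w_n)<+\infty$ has a subsequence converging pointwise to
a truncated solution with range $K$.
\end{enumerate}

\subsection{The minimum time function}\label{subsec: tau}

From now on, $\UU$ is a generalized $\Lambda$-semiflow with continuous
solutions. In place of \ref{C} we work with the \textbf{attainment
hypothesis}:
\begin{enumerate}[label={(A)}]
\item\label{A} For all $y\in\UU$ and $T\ge0$, there is a least $t\ge0$ such
that $v([0,t])=y([0,T])$ for some $v\in\UU$.
\end{enumerate}

\begin{lemma}\label{lem: CA}
\ref{C} implies \ref{A}.
\end{lemma}

\begin{proof}
Let $K:=y([0,T])$, let $m\le T$ be the infimum of the times in question, and
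choose $v_n\in\UU$, $t_n\to m$ with $v_n([0,t_n])=K$. By \ref{C}, a subsequence
of $v_n(\cdot\wedge t_n)$ converges pointwise to a truncated solution
$w=v(\cdot\wedge S)$ with range $K$. The limit $w$ is constant on
$(m,+\infty)$, hence on $[m,+\infty)$ by continuity. So
$K=w([0,m])=v([0,m\wedge S])$, and the infimum is attained.
\end{proof}

Fix $y\in\UU$ and put $\RR:=\RR[y]$, $o:=y(0)$. By (\ref{eq: no return}), the
sets $y^{-1}(x)$, $x\in\RR$, are disjoint intervals, so $\RR$ carries a unique
total order for which $y$ is increasing. Let
$\arc ab:=\{x\in\RR \ | \ a\le x\le b\}$. Hypothesis \ref{H3} says that
\emph{a solution is increasing on every time interval which it spends in
$\RR$}. Consequently, if $v\in\UU$ maps an interval $J$ onto $\RR$ or onto some
$\arc ab$, then
\begin{equation}\label{eq: arcs}
v([s,t])=\arc{v(s)}{v(t)}\qquad\text{for all }s\le t\text{ in }J .
\end{equation}
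In particular $y([0,T])=\arc o{y(T)}$. Assuming \ref{A}, we may therefore
define the \textbf{minimum time function}
\begin{displaymath}
\tau(x):=\min\{t\ge0 \ | \ v([0,t])=\arc ox\text{ for some }v\in\UU\},
\qquad x\in\RR .
\end{displaymath}
Choose $w_x\in\UU$ with $w_x([0,\tau(x)])=\arc ox$, and set $I:=\tau(\RR)$,
$\theta:=\sup I$.

\begin{lemma}\label{lem: tau}
\begin{enumerate}[label={(\alph*)}]
\item\label{La} If $v\in\UU$ and $v([s,t])=\arc ab$, then
$\tau(b)-\tau(a)\le t-s$.
\item\label{Lb} The function $\tau$ is strictly increasing, $I$ is an interval
containing $0$, and $\tau^{-1}=w_b$ on $[0,\tau(b)]$ for every $b\in\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). By monotonicity, $w_a(\tau(a))=a=v(s)$. Follow $w_a$ up to time $\tau(a)$
and then switch to $v(\cdot+s)$. The resulting solution maps $[0,\tau(a)+t-s]$
onto $\arc oa\cup\arc ab=\arc ob$.

\medskip\noindent
(b). Let $0\le t\le\tau(b)$ and $x:=w_b(t)$. By (\ref{eq: arcs}), $w_b$ maps
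$[0,t]$ onto $\arc ox$ and $[t,\tau(b)]$ onto $\arc xb$. The first fact gives
$\tau(x)\le t$. The second gives $\tau(b)-\tau(x)\le\tau(b)-t$ by \ref{La}.
Hence $\tau(w_b(t))=t$. So $w_b:[0,\tau(b)]\to\arc ob$ is an increasing
bijection with inverse $\tau$. As $b\in\RR$ is arbitrary, all claims follow.
\end{proof}

It remains to continue $\tau^{-1}$ if $I$ is bounded.

\begin{lemma}\label{lem: u}
The map $\tau^{-1}:I\to\RR$ extends to a solution $u\in\UU[\RR]$ with
$T_\star(u)=\theta$ and
\begin{equation}\label{eq: clock}
\tau(u(t))=t\wedge\theta\qquad\text{whenever }u(t)\in\RR .
\end{equation}
If $\theta<+\infty$, then $u$ is constant on $[\theta,+\infty)$ and
$\overline\RR=\RR[u]=\RR\cup\{u(\theta)\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: tau}\ref{Lb}, $\tau^{-1}$ is a local solution on
$[0,\theta)$.

If $I=[0,+\infty)$, then $u:=\tau^{-1}$ is a solution by \ref{H5}.

If $I=[0,\theta)$ is bounded, then by \ref{H4} the limit
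$y_\star:=\lim_{t\uparrow+\infty}y(t)$ exists, and continuing $\tau^{-1}$ by
$y_\star$ gives a solution $u$. Since $u$ is injective on $I$,
(\ref{eq: no return}) shows that $y_\star\notin\RR$.

If $I=[0,\theta]$, then $y_\star:=\tau^{-1}(\theta)$ is the largest point of
$\RR$, so $y$ is eventually equal to $y_\star$. Let $u$ follow $w_{y_\star}$ up
to time $\theta$ and then switch to the constant tail of $y$.

In the last two cases $\overline\RR=\RR\cup\{y_\star\}$ by (\ref{eq: closure}).
Thus $u$ satisfies (\ref{eq: U[R]}), with $\sigma=\theta$ in the second case
and $\sigma=+\infty$ otherwise. The remaining claims hold by construction.
\end{proof}

\subsection{Existence and properties of minimal solutions}

We can now prove [\cite{F}, Thm.~3.9].

\begin{theorem}\label{thm: main}
Let $\UU$ be a generalized $\Lambda$-semiflow on $\SS$ with sequentially
continuous solutions. Assume \ref{C}, or merely \ref{A}. Then:
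\begin{enumerate}[label={(\arabic*)}]
\item\label{T1} For every $y\in\UU$ and $\RR=\RR[y]$, the class $\UU[\RR]$
contains exactly one minimal solution $u$, and $v\succ u$ for all
$v\in\UU[\RR]$.
\item\label{T2} A minimal solution $u$ is injective on $[0,T_\star(u))$.
\item\label{T3} If $v\in\UU$, $u\in\UU[\RR[v]]$ is minimal and $u(t_0)=v(t_1)$,
then $t_0\wedge T_\star(u)\le t_1$.
\item\label{T4} If $u$ is minimal, $v\in\UU$ and $v([s_1,t_1])=u([s_0,t_0])$
with $0\le s_i\le t_i$, then $t_0\wedge T_\star(u)-s_0\le t_1-s_1$.
\item\label{T5} Let $y\in\UU$, and suppose that $t_0\wedge T_\star(y)\le t_1$
whenever $v\in\UU[\RR[y]]$ and $y(t_0)=v(t_1)$. Then $y$ is minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem: CA}, \ref{A} holds in either case.

\medskip\noindent
(1). Let $u$ be the solution from Lemma \ref{lem: u}, and let $v\in\UU[\RR]$,
with $\sigma$ as in (\ref{eq: U[R]}). By (\ref{eq: arcs}) and Lemma
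\ref{lem: tau},
\begin{displaymath}
\sfz:=\tau\circ v
\end{displaymath}
is an increasing $1$-Lipschitz map of $[0,\sigma)$ onto $I$, and
$v=u\circ\sfz$ on $[0,\sigma)$. In particular $\sfz(0)=0$,
$\lim_{t\uparrow\sigma}\sfz(t)=\theta$ and $\theta\le\sigma$. If
$\sigma<+\infty$, then $v=u(\theta)$ on $[\sigma,+\infty)$ by
(\ref{eq: U[R]}) and Lemma \ref{lem: u}, and we set $\sfz:=\theta$ there. Now
$\sfz$ is increasing and $1$-Lipschitz on $[0,+\infty)$, and $v=u\circ\sfz$
everywhere. The only possible point of $\RR[u]\setminus\RR$ is
$u(\theta)=\lim_{t\uparrow+\infty}v(t)$, so
$\RR[u]\subset\overline{\RR[v]}$. Hence $v\succ u$. In particular, no element
of $\UU[\RR]$ other than $u$ is minimal.

To see that $u$ is minimal, let $u\succ v$ for some $v\in\UU$, say
$u=v\circ\sfz$. For $t\in I$ we have $v([0,\sfz(t)])=u([0,t])=\arc o{u(t)}$, so
\begin{displaymath}
t=\tau(u(t))\le\sfz(t)\le t .
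\end{displaymath}
Thus $v=u$ on $I$, which is all we need if $\theta=+\infty$. Otherwise $v=u$ on
$[0,\theta]$ by continuity, and
$\RR[v]\subset\overline{\RR[u]}=\RR[u]=v([0,\theta])$. So $v$ takes no new
value after time $\theta$. By (\ref{eq: no return}) it is constant on
$[\theta,+\infty)$, and $v=u$.

\medskip\noindent
(2)--(4). By \ref{T1}, a minimal solution in $\UU[\RR[y]]$ is the one given by
Lemma \ref{lem: u}, so it satisfies (\ref{eq: clock}) with $\theta=T_\star(u)$.
The choice $y=u$ gives \ref{T2} at once. It also gives \ref{T4}: we have
$v([s_1,t_1])=\arc{u(s_0)}{u(t_0)}$, and Lemma \ref{lem: tau}\ref{La} yields
\begin{displaymath}
t_0\wedge\theta-s_0\ \le\ \tau(u(t_0))-\tau(u(s_0))\ \le\ t_1-s_1 .
\end{displaymath}
The choice $y=v$ gives \ref{T3}, because
$t_0\wedge\theta=\tau(u(t_0))=\tau(v(t_1))\le t_1$.

\medskip\noindent
(5). As in the proof of \ref{T1}, write $y=u\circ\sfz$ with $u\in\UU[\RR[y]]$
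minimal and $\sfz=\tau\circ y$. The assumption, applied to $v=u$, gives
$t\wedge T_\star(y)\le\sfz(t)\le t$. Since $\sfz=\tau\circ y$ is continuous and
is constant after time $T_\star(y)$, we obtain $\sfz(t)=t\wedge T_\star(y)$.
Hence $T_\star(y)=\sup\sfz=\theta$ and $y=u(\cdot\wedge\theta)=u$.
\end{proof}

\begin{remark}\label{rem: independent}
By \ref{H3}, all solutions with range $\RR$ induce the same order, so $\tau$
depends only on $\RR$. The same is then true of $\overline\RR$. Indeed, if
$\theta\in I$, then $\overline\RR=\RR$. If $\theta\notin I$, then the
increasing surjection $\tau\circ y:[0,+\infty)\to I$ satisfies
$\tau(y(t_n))\to\theta$ exactly when $t_n\to+\infty$. So $\overline\RR$
consists of $\RR$ and the limits of convergent sequences $x_n\in\RR$ with
$\tau(x_n)\to\theta$.
\end{remark}

\section{The attainment hypothesis}\label{sec: attainment}

Hypothesis \ref{A} cannot be weakened further.

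\begin{proposition}\label{prop: necessary}
For a generalized $\Lambda$-semiflow with continuous solutions, statement
\ref{T1} of Theorem \ref{thm: main} is equivalent to \ref{A}.
\end{proposition}

\begin{proof}
One implication is Theorem \ref{thm: main}. Conversely, assume \ref{T1}, let
$y\in\UU$, $T\ge0$, and let $u$ be the minimal solution in $\UU[\RR[y]]$. By
continuity there is a first time $t_\ast$ with $u(t_\ast)=y(T)$.

Suppose that $v\in\UU$ and $v([0,t])=y([0,T])$; an example is $v=y$, $t=T$.
Then $v(t)=y(T)$ by \ref{H3}. Following $v$ up to time $t$ and switching to
$y(\cdot+T)$ gives a solution with range $\RR[y]$. By \ref{T1} it equals
$u\circ\sfz$ for a time change $\sfz$ as in Definition \ref{def: minimal}. So
$u(\sfz(t))=y(T)$, whence $t_\ast\le\sfz(t)\le t$, and (\ref{eq: no return})
gives $u([0,t_\ast])=u([0,\sfz(t)])=y([0,T])$. Thus $t_\ast$ is the least time
required in \ref{A}.
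\end{proof}

The following example shows that \ref{A} does not imply \ref{C}.

\begin{example}\label{ex: weaker}
Let $\SS=\mathbb R$, and let $\UU$ consist of the continuous piecewise affine
maps with slopes in $\{1,2\}$ and finitely many pieces on each bounded
interval. Clearly \ref{H1}--\ref{H3} and \ref{H5} hold. Hypothesis \ref{H4} is
vacuous, since ranges are unbounded and local solutions are $2$-Lipschitz. The
least time needed to traverse $[a,b]$ is $(b-a)/2$, so \ref{A} holds.

Let $v_n$ start at $0$ and alternate between the two slopes on intervals of
length $1/(2n)$. The maps $v_n(\cdot\wedge1)$ all have range $[0,3/2]$ and
converge to $t\mapsto\frac32(t\wedge1)$, which is not a truncated solution. So
\ref{C} fails.
\end{example}

\begin{thebibliography}{9}

\bibitem{Ball}
{\sc J.~M. Ball}, {\em Continuity properties and global attractors of
generalized semiflows and the Navier--Stokes equations}, J. Nonlinear Sci., 7
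(1997), pp.~475--502.

\bibitem{BCD}
{\sc M.~Bardi and I.~Capuzzo-Dolcetta}, {\em Optimal Control and Viscosity
Solutions of Hamilton--Jacobi--Bellman Equations}, Birkh\"auser, Boston, 1997.

\bibitem{Bellman}
{\sc R.~Bellman}, {\em Dynamic Programming}, Princeton University Press, 1957.

\bibitem{Binding}
{\sc P.~Binding}, {\em The differential equation $\dot x=f\circ x$}, J.
Differential Equations, 31 (1979), pp.~183--199.

\bibitem{BMN}
{\sc A.~Bressan, M.~Mazzola, and K.~T. Nguyen}, {\em Markovian solutions to
discontinuous ODEs}, arXiv:2009.05594.

\bibitem{F}
{\sc F.~C. Flei{\ss}ner}, {\em Minimal solutions to generalized
$\Lambda$-semiflows and gradient flows in metric spaces}, Ann. Mat. Pura Appl.,
202 (2023), pp.~307--339; arXiv:1711.07242.

\bibitem{FS}
{\sc F.~Flei{\ss}ner and G.~Savar\'e}, {\em Reverse approximation of gradient
flows as Minimizing Movements: a conjecture by De Giorgi}, arXiv:1711.07256.

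\end{thebibliography}

\end{document}
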